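# The Price of Gaussian Perturbations for Functional Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirshani, Reimherr and Slavković showed that a summary in a separable Banach space $\mathbb B$ can be released under $(\epsilon,\delta)$-differential privacy by adding a Gaussian process, provided its Cameron–Martin sensitivity is finite. We determine what is lost by insisting on Gaussian noise. Let $N(\mathbb B)$ be the largest $d$ for which $\ell_\infty^d$ embeds in $\mathbb B$ with distortion 2. For $0\le\epsilon\le1$ and $0<\delta\le1/2$, the worst-case ratio of the error of the best Gaussian noise to that of the best additive noise is, up to universal constants,
$$\sqrt{\log(1+N(\mathbb B))\,\log(2+\epsilon/\delta)}.$$
Moreover, Gaussian noise protects every summary that some additive noise protects if and only if $\mathbb B$ has finite cotype. This holds in $L^p$ for $1\le p<\infty$ and fails in $C[0,1]$. For sample means, the comparison extends to all private mechanisms as the sample size grows.

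## 1 Introduction

Curves, surfaces and images can reveal a great deal about the people from whom they were collected, and so can statistics computed from them. The usual way to publish such a statistic under differential privacy (DP) is to add a Gaussian process to it. The theory behind this practice gives a sufficient condition for privacy, and leaves two questions open. If no Gaussian process meets the condition, can another noise succeed? If one does, how much more accurate could another noise be?

**Related Work:** Hall, Rinaldo and Wasserman [13] introduced Gaussian process perturbations for pointwise releases. Mirshani, Reimherr and Slavković [21] proved that, in any separable Banach space, $\theta_D+\sigma Z$ is $(\epsilon,\delta)$-DP when $\epsilon\le1$ and $\sigma^2\ge2\log(2/\delta)\Delta^2/\epsilon^2$. Here $\Delta$ is the sensitivity in the Cameron–Martin norm of $Z$. The exact calibration is now known [2, 9]. The Cameron–Martin condition is also necessary for elliptical noise [24], and Lin and Reimherr [17] obtain pure DP in Hilbert space with a non-elliptical process.

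Optimality has been studied in finite dimensions for particular norms. Edmonds, Nikolov and Ullman [11] treat $\ell_2$ and $\ell_\infty$ errors, and Wei, Bienstock and Polychroniadou [26] treat squared error as the dimension grows. The closest result is that of Nikolov and Tang [22]. In $\ell_p^d$ with $p\ge2$, Gaussian noise is optimal among unbiased mean estimators up to a factor $O(\sqrt{\min(p,\log 2d)\log(1/\delta)})$, for small $\epsilon$ and for $\delta$ small in terms of the dimension and sample size. Their argument bounds the variances of one-dimensional marginals, which do not control a general norm. In the other direction, non-Gaussian mechanisms can save a factor $\sqrt{\log d}$ in $\ell_\infty^d$ under approximate DP [10, 12].

**Our Contribution:** We prove a sharp converse to the theorem of [21] in every separable Banach space. The competing noise need not have a density, symmetry, independent coordinates or a variance. For additive noise, our upper bound extends that of [22] from $\ell_p^d$, $p\ge2$, to all norms, with no dimension-dependent restriction on $\delta$. Our lower bound shows that the geometric loss and the loss in $\delta$ occur together, in every space. It also gives a summary in $C[0,1]$ that can be released under pure DP although no Gaussian process protects it. The main tool is a Cramér–Rao inequality for arbitrary norms.

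**Organization:** Section 2 fixes notation and recalls the Gaussian calibration. Section 3 states the main results, Section 4 treats mean functions, and Section 5 discusses what remains open. Proofs are in the Supplemental Material.

## 2 Background

Throughout, $\mathbb B\ne\{0\}$ is a real separable Banach space with its Borel $\sigma$-algebra. The letters $c,C$ denote positive universal constants, and $\asymp$ means equality up to such constants. We write $G$ for a standard Gaussian vector and $\preceq$ for the positive semidefinite order.

### 2.1 Differential Privacy

A dataset $D$ is an $n$-tuple of records, and $D\sim D'$ means that at most one record differs. A mechanism $M$ is *$(\epsilon,\delta)$-DP* if
$$P(M(D)\in A)\le e^\epsilon P(M(D')\in A)+\delta$$
for all $D\sim D'$ and measurable $A$. Adding this to the inequality for $A^c$, with $D$ and $D'$ exchanged, bounds the total variation distance:
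$$\mathrm{TV}(M(D),M(D'))\le\tau(\epsilon,\delta):=\frac{e^\epsilon-1+2\delta}{e^\epsilon+1}\le\epsilon+\delta. \tag{1}$$
We have $\tau(\epsilon,\delta)<1$ if $\delta<1$, and $\tau(\epsilon,\delta)<3/4$ if $\epsilon\le1$ and $\delta\le1/2$.

A *summary* is a map $D\mapsto\theta_D\in\mathbb B$. Put $K_\theta=\{\theta_D-\theta_{D'}:D\sim D'\}$. A *noise* is a random element $X$ of $\mathbb B$ whose law does not depend on $D$. It *protects* $\theta$ at level $(\epsilon,\delta)$ if $\theta_D+X$ is $(\epsilon,\delta)$-DP.

### 2.2 Gaussian Perturbations

The Cameron–Martin norm of a centered Gaussian element $Z$ is
$$\|v\|_Z=\sup\{f(v):f\in\mathbb B^*,\ \mathrm Ef(Z)^2\le1\}\in[0,\infty].$$
For $K\subset\mathbb B$ define
$$\Gamma(K)=\inf\{\mathrm E\|Z\|:\ Z\text{ centered Gaussian},\ \|v\|_Z\le1\text{ for all }v\in K\},$$
with $\inf\emptyset=\infty$. Let $\Delta_*=\Delta_*(\epsilon,\delta)$ be the solution of
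$$\Phi(\Delta_*/2-\epsilon/\Delta_*)-e^\epsilon\Phi(-\Delta_*/2-\epsilon/\Delta_*)=\delta, \tag{2}$$
where $\Phi$ is the standard normal distribution function. We record the known calibration [2, 9] in the form we need.

**Lemma 2.1.** *For $0<\delta<1$, the noise $Z$ protects $\theta$ if and only if $\sup_{v\in K_\theta}\|v\|_Z\le\Delta_*$. If $0\le\epsilon\le1$ and $\delta\le1/2$, then*
$$\Delta_*\asymp\frac{\epsilon+\delta}{\sqrt{\log(2+\epsilon/\delta)}}.$$

### 2.3 Cubes in Function Spaces

**Definition 2.1.** $N(\mathbb B)\in\{1,2,\dots,\infty\}$ is the supremum of the $d$ for which there are $y_1,\dots,y_d\in\mathbb B$ with
$$\max_i|a_i|\le\Big\|\sum_i a_iy_i\Big\|\le2\max_i|a_i|\qquad\text{for all }a\in\mathbb R^d.$$

Let $s_i$ be independent random signs. The space has *cotype $q$* with constant $C_q$ if $(\sum\|x_i\|^q)^{1/q}\le C_q(\mathrm E\|\sum s_ix_i\|^q)^{1/q}$ for all finite families. In that case $N(\mathbb B)\le(2C_q)^q$. By the Maurey–Pisier theorem [18], $N(\mathbb B)<\infty$ exactly when $\mathbb B$ has some finite cotype.

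We always have $N(\mathbb B)\le\dim\mathbb B$. A Hilbert space has $N\le4$, and $\log(1+N(L^p[0,1]))\asymp p$ for $1\le p<\infty$. At the other extreme, $N(\ell_\infty^d)=d$ and $N(C[0,1])=\infty$.

## 3 Optimal Perturbations for Functional Data

**Definition 3.1.** At a fixed level $(\epsilon,\delta)$, let $\mathrm{Opt}(\theta)$ be the infimum of $\mathrm E\|X\|$ over all noises that protect $\theta$. Let $\mathrm{Gau}(\theta)$ be the same infimum over centered Gaussian noises.

Lemma 2.1 gives $\mathrm{Gau}(\theta)=\Gamma(K_\theta)/\Delta_*$. Our main result compares this with $\mathrm{Opt}(\theta)$.

**Theorem 3.1.** *For every $\mathbb B$, every $0\le\epsilon\le1$ and every $0<\delta\le1/2$,*
$$\sup_\theta\frac{\mathrm{Gau}(\theta)}{\mathrm{Opt}(\theta)}\asymp\sqrt{\log(1+N(\mathbb B))\,\log(2+\epsilon/\delta)}.$$
*The supremum is over all summaries with $0<\mathrm{Opt}(\theta)<\infty$. Sample means over finite sets of records suffice for the lower bound.*

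### 3.1 Finite Dimensional Releases

If $X$ has a density $p$ on $\mathbb R^d$ with $\sqrt p\in H^1$, its Fisher information is the positive definite matrix
$$J(X)=4\int\nabla\sqrt p\,(\nabla\sqrt p)^\top.$$
The Cramér–Rao inequality says that the covariance of $X$ dominates $J(X)^{-1}$. This alone does not bound $\mathrm E\|X\|$ from below. For example, a uniform choice among the vectors $\pm\sqrt d\,e_i$ has identity covariance and $\ell_1$ norm $\sqrt d$, while $\mathrm E\|G\|_1\asymp d$. The next theorem supplies the missing bound.

**Theorem 3.2.** *Let $\|\cdot\|$ be a norm on $\mathbb R^d$ and let $N=N(\mathbb R^d,\|\cdot\|)$. Every $X$ with finite Fisher information satisfies*
$$\mathrm E\|J(X)^{-1/2}G\|\le C\sqrt{\log(1+N)}\ \mathrm E\|X\|.$$

The nearest known inequality is $\mathrm E\|G\|\le C\sqrt{\log(1+d)}\,\mathrm E\|X\|$ for isotropic log-concave $X$. It follows from work of Bizeul and Klartag and recent third-moment bounds; see Brazitikos [8, §1], who also studies normalized sums of independent copies, as our proof does. By [8, Theorem 5.1], such an $X$ dominates in convex order a vector with $J\preceq CI$. Theorem 3.2 therefore replaces $d$ by $N$ in that inequality too. Densities with small Fisher information or directional variation also appear in the work of Smirnov–Vershynin and Guo–Fang–Lu on vector balancing; see [8, §1.3]. None of these results is used in our proofs.

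The lower bound in Theorem 3.1 needs a noise that saves both logarithms at once.

**Theorem 3.3.** *Let $d$ be a power of two, and let $u_1,\dots,u_d$ be the columns of an orthogonal matrix with entries $\pm d^{-1/2}$. Put $T_d=\{0,u_1,\dots,u_d\}\subset\ell_\infty^d$. Then*
$$\Gamma(T_d)\ge c\sqrt{\log(1+d)}.$$
*On the other hand, for each $\epsilon>0$ there is a noise $X$ with $\mathrm E\|X\|_\infty\le C/\epsilon$ such that*
$$P(X+v\in A)\le e^\epsilon P(X\in A)\qquad\text{for all }v\in T_d-T_d\text{ and Borel }A.$$

### 3.2 Full Function Releases

The upper bound uses privacy only through (1).

**Theorem 3.4.** *Let $N(\mathbb B)<\infty$, $K\subset\mathbb B$ and $0<\tau<1$. Suppose that $\mathrm{TV}(X,X+v)\le\tau$ for all $v\in K$. Then $\Gamma(K)<\infty$, even if $X$ has no moments, and*
$$\Gamma(K)\le C\,\frac{\tau}{1-\tau}\sqrt{\log(1+N(\mathbb B))}\ \mathrm E\|X\|.$$

This identifies the spaces in which the hypothesis of [21] is necessary for every additive mechanism.

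**Corollary 3.1.**

1. *Suppose $\mathbb B$ has finite cotype. If some noise protects $\theta$ for some $\epsilon<\infty$ and $\delta<1$, then $\theta$ has finite Cameron–Martin sensitivity for some Gaussian $Z$. A multiple of $Z$ then protects $\theta$ at any given level with $\delta>0$.*
2. *Suppose $\mathbb B$ does not have finite cotype. Then there is a compact $T\subset\mathbb B$ such that, for every $\epsilon>0$, an integrable noise protects the mean of records from $T$ at level $(\epsilon,0)$. No Gaussian noise protects this mean at any level with $\delta<1$.*

## 4 Privacy for Mean Function Estimation

For means, the restriction to additive mechanisms can be removed in large samples. Let the records lie in $T\subset\mathbb B$ and define
$$\mathcal R_n=\inf_M\ \sup_{x_1,\dots,x_n\in T}\mathrm E\Big\|M(x_1,\dots,x_n)-\frac1n\sum_i x_i\Big\|.$$
The infimum is over all $(\epsilon,\delta)$-DP mechanisms, biased or not.

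**Theorem 4.1.** *If $N(\mathbb B)<\infty$, $0\le\epsilon\le1$ and $0<\delta\le1/2$, then*
$$\frac{c\,\Gamma(T-T)}{(\epsilon+\delta)\sqrt{\log(1+N(\mathbb B))}}\le\liminf_n n\mathcal R_n\le\sup_n n\mathcal R_n\le\frac{C\,\Gamma(T-T)\sqrt{\log(2+\epsilon/\delta)}}{\epsilon+\delta}.$$
*In particular, some mechanism has error $O(1/n)$ if and only if a Gaussian mechanism does.*

As an illustration, the penalized estimate in [21] is the mean of the vectors $Ax_i$ in a Hilbert space. Here $\|x_i\|\le1$, and $Av_j=a_jv_j$ for an orthonormal basis $(v_j)$ and shrinkage factors $a_j$. The set $T-T$ is the ellipsoid with semi-axes $2a_j$. Any Gaussian admissible in the definition of $\Gamma$ has variance at least $4a_j^2$ along $v_j$, and independent coordinates with these variances are admissible when the variances are summable. Hence $\Gamma(T-T)\asymp(\sum a_j^2)^{1/2}$. For a fixed smoother $A$, the rate $1/n$ is thus attainable by some mechanism exactly when $A$ is Hilbert–Schmidt.

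## 5 Conclusions

The worst-case cost of using Gaussian noise depends on the function space only through the size of the cubes it contains. Gaussian noise can therefore protect every summary that any noise can protect in $L^p$, $p<\infty$, but not in the uniform norm.

Theorem 3.1 determines the worst ratio over summaries. It does not locate $\mathrm{Opt}(\theta)$ within that range for an individual summary. For $\epsilon>1$, Theorem 3.4 still bounds the ratio, but we do not claim that the bound is sharp. Finally, the noise in Theorem 3.3 uses exponentially large nets, and an efficient version would be of practical interest.

# Supplemental Material

## A Proofs

### A.1 Calibration

*Proof of Lemma 2.1.* By the Cameron–Martin theorem [6, §2.4], the laws of $Z$ and $Z+v$ are singular if $\|v\|_Z=\infty$. Otherwise their likelihood ratio has the same law as that of $\mathcal N(0,1)$ and $\mathcal N(\|v\|_Z,1)$. The Neyman–Pearson lemma then shows that the least admissible $\delta$ is the left side of (2), evaluated at $\|v\|_Z$.

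Differentiating shows that this function of $\Delta$ equals $\int_0^\Delta\Phi'(\epsilon/t-t/2)\,dt$. It is increasing, which proves the first claim.

For $\epsilon\le1$, its value at 4 is at least $\Phi(7/4)-e\Phi(-2)>1/2$. So $\Delta_*\le4$ and $\delta\asymp\int_0^{\Delta_*}e^{-\epsilon^2/2t^2}dt$. With $u=\epsilon/\Delta_*$, this gives
$$ce^{-2u^2}\le\delta/\Delta_*\le Ce^{-u^2/2}.$$
Hence $\log(2+\epsilon/\delta)\asymp1+u^2$ and $(\epsilon+\delta)/\Delta_*\asymp1+u$. ∎

### A.2 The Cramér–Rao Inequality for Norms

The idea is to split a Gaussian vector into a part controlled by $X$ and a remainder. The remainder is dominated by a Gaussian whose covariance is a random contraction with small mean. Averaging $O(\log(1+N))$ independent splittings makes the remainder small in norm.

Fix the norm on $\mathbb R^d$ and put $m=10(N+1)^{32}$. For $R\succeq0$ let $\ell(R)=\mathrm E\|R^{1/2}G\|$. By adding independent Gaussians, one sees that $\ell$ is monotone and subadditive. Also $\ell(tR)=\sqrt t\,\ell(R)$.

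The first lemma is a version of the Alon–Milman theorem [1]. The proof uses random selectors as in [25] and the blocking argument of [15].

**Lemma A.1.** *All $x_1,\dots,x_m$ satisfy $\frac1m\sum\|x_i\|\le\frac15\mathrm E\|\sum s_ix_i\|$.*

*Proof.* Put $r=(N+1)^{16}$. We claim that any $r^2$ vectors of norm at least 1 have $\mathrm E\|\sum s_ix_i\|>10$. Suppose not, and define
$$w(A)=\max_\pm\Big\|\sum_{i\in A}\pm x_i\Big\|=\sup_{\|f\|_*\le1}\sum_{i\in A}|f(x_i)|.$$
By the Cauchy–Schwarz and Khintchine inequalities, the full index set has $w\le10\sqrt2\,r$. Put each index in $A$ independently with probability $1/r$. Symmetrization and the contraction principle [16, Ch. 4] give
$$\mathrm Ew(A)\le10\sqrt2+2\,\mathrm E\sup_f\sum_{i\in A}s_i|f(x_i)|\le10\sqrt2+20<35.$$
The binomial variable $|A|$ has median $r$. By Markov's inequality, some $r$ of the vectors therefore have $w\le80$.

Given $b^2$ vectors of norm at least 1 with $w\le W$, we can find $b$ vectors of norm at least 1 with $w\le\sqrt W$. Split them into $b$ blocks of size $b$. If a block has $w\le\sqrt W$, keep it. Otherwise take from each block a signed sum of norm above $\sqrt W$, and divide it by $\sqrt W$.

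Four such steps give $N+1$ vectors $y_i$ of norm at least 1 with $w\le80^{1/16}<4/3$. If $|a_k|=\max|a_i|$, then
$$\tfrac43|a_k|\ge\Big\|\sum a_iy_i\Big\|\ge2|a_k|-\Big\|a_ky_k-\sum_{i\ne k}a_iy_i\Big\|\ge\tfrac23|a_k|.$$
The vectors $\frac32y_i$ contradict the definition of $N$, proving the claim.

Now let $M=\mathrm E\|\sum_{i\le m}s_ix_i\|$, which we may assume positive. Every $\|x_i\|$ is at most $M$. By the claim, fewer than $r^2=m/10$ of them are at least $M/10$. Their average is thus at most $M/5$. ∎

Next we need a matrix Chernoff bound without a dimensional factor. Write $\mathbf 1(S\ge t)$ for the spectral projection of $S$ onto $[t,\infty)$.

**Lemma A.2.** *Let $R_1,\dots,R_k$ be independent random matrices with $0\preceq R_j\preceq I$ and $\mathrm ER_j\preceq\kappa I$, where $0<\kappa\le1$. For $t>k\kappa$,*
$$\mathrm E\,\mathbf 1\Big(\sum_jR_j\ge t\Big)\preceq(ek\kappa/t)^tI.$$

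*Proof.* Realize the $R_j$ on a product space $\Omega$, and view them as multiplication operators on $L^2(\Omega;\mathbb R^d)$. Let $E_j$ be integration in the $j$th coordinate. It is an orthogonal projection that fixes constants and commutes with $R_i$ and $E_i$ for $i\ne j$. Moreover,
$$\|E_jR_jE_j\|\le\kappa,\qquad\|E_jR_j\|^2=\|R_jE_j\|^2=\|E_jR_j^2E_j\|\le\kappa.$$

Consider $\langle x,R_{j_1}\cdots R_{j_p}y\rangle_{L^2}$ for constant Euclidean unit vectors $x,y$. For each index $j$ that occurs, we may insert $E_j$ just left of the leftmost $R_j$ and just right of the rightmost $R_j$, without changing the value. Each distinct index then contributes a factor of at most $\kappa$, so
$$\|\mathrm ER_{j_1}\cdots R_{j_p}\|_{\rm op}\le\kappa^{|\{j_1,\dots,j_p\}|}.$$
Summing over words gives $\|\mathrm E(\sum R_j)^p\|_{\rm op}\le\mathrm E\beta^p$, where $\beta$ is binomial$(k,\kappa)$. For $\lambda>0$ it follows that
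$$\mathrm Ee^{\lambda\sum R_j}\preceq(\mathrm Ee^{\lambda\beta})I\preceq\exp(k\kappa e^\lambda)I.$$
Now use $\mathbf 1(S\ge t)\preceq e^{-\lambda t}e^{\lambda S}$ with $e^\lambda=t/(k\kappa)$. ∎

**Lemma A.3.** *If $R$ is a random matrix with $0\preceq R\preceq I$ and $\mathrm ER\preceq m^{-4}I$, then $\mathrm E\ell(R)\le\frac4{25}\ell(I)$.*

*Proof.* For $j\ge1$, let $a_j$ be the supremum of $\mathrm E\ell(R)/\ell(I)$ over random $0\preceq R\preceq I$ with $\mathrm ER\preceq m^{-2j}I$. By equivalence of norms, $\ell(R)$ is at most a fixed multiple of $\sqrt{\operatorname{tr}R}$. So $a:=\sum_ja_j$ is finite.

Fix $j$ and such an $R$. Let $S$ be the sum of $m^j$ independent copies of $R$. For i.i.d. symmetric vectors $W_i$, Lemma A.1 gives $\mathrm E\|W_1\|\le\frac15\mathrm E\|W_1+\dots+W_m\|$. Iterating this $j$ times, starting from $R^{1/2}G$, yields
$$\mathrm E\ell(R)\le5^{-j}\,\mathrm E\ell(S).$$
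Let $P_i=\mathbf 1(S\ge4i)$. Then $S\preceq4I+4\sum_{i\ge1}P_i$, and Lemma A.2 gives
$$\mathrm EP_i\preceq\big(em^{-j}/(4i)\big)^{4i}I\preceq m^{-2i}I.$$
Hence $\mathrm E\ell(S)\le(2+2a)\ell(I)$, and so $a_j\le5^{-j}(2+2a)$. Summing over $j$ gives $a\le(1+a)/2$, that is, $a\le1$. Therefore $a_2\le4/25$. ∎

The last lemma replaces an arbitrary law by a mixture of log-concave laws.

**Lemma A.4.** *If $J(X)$ and $\mathrm E\|X\|$ are finite, there are finitely many log-concave vectors $Y^{(\omega)}$ and probability weights $w_\omega$ with*
$$\sum_\omega w_\omega J(Y^{(\omega)})\preceq2J(X),\qquad\sum_\omega w_\omega\mathrm E\|Y^{(\omega)}\|\le2\,\mathrm E\|X\|.$$

*Proof.* Let $\mathcal C$ be the set of pairs $(S,t)$ that dominate a finite convex combination of pairs $(J(Y),\mathrm E\|Y\|)$ with $Y$ log-concave. This set is convex. Since $J(X)\succ0$ and $\mathrm E\|X\|>0$, it suffices to show that $(J(X),\mathrm E\|X\|)$ lies in its closure.

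If not, separation gives a symmetric $A$ and a real $a$ with
$$\inf_{(S,t)\in\mathcal C}\big(\operatorname{tr}AS+at\big)>\operatorname{tr}AJ(X)+a\,\mathrm E\|X\|. \tag{3}$$
As $\mathcal C$ is closed upward, $A\succeq0$ and $a\ge0$. Increasing both slightly preserves (3), so we may take $A\succ0$ and $a>0$.

The right side of (3) is the value at $f=\sqrt p$ of
$$\int4\langle A\nabla f,\nabla f\rangle+a\|x\|f^2\,dx,\qquad\int f^2=1.$$
After a linear change of variables, this is the energy of a Schrödinger operator whose potential is convex and tends to infinity. The minimizer of such an energy, the ground state, is log-concave by Brascamp and Lieb [7, Theorem 6.1]. Its square is a log-concave density that contradicts (3). ∎

*Proof of Theorem 3.2.* We may assume $\mathrm E\|X\|<\infty$. A linear change of variables, applied also to the norm, lets us assume $J(X)=I$. Multiply the vectors in Lemma A.4 by $\sqrt8\,e$. We obtain a random label $\omega$ and a vector $Y$, log-concave given $\omega$, with
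$$\mathrm EJ(Y\mid\omega)\preceq\kappa I,\qquad\kappa=\frac1{4e^2},\qquad\mathrm E\|Y\|\le16\,\mathrm E\|X\|.$$

Let $G$ be independent of $(\omega,Y)$, and let $e^{-V_\omega}$ be the density of $Y+G$ given $\omega$. Convolution preserves log-concavity, so $V_\omega$ is convex. Differentiation gives
$$\nabla V_\omega(Y+G)=\mathrm E[G\mid Y+G,\omega],\qquad\nabla^2V_\omega(Y+G)=I-\operatorname{Cov}(G\mid Y+G,\omega).$$
Thus $R=\nabla^2V_\omega(Y+G)$ satisfies $0\preceq R\preceq I$. By the law of total variance, and because convolution decreases Fisher information,
$$\mathrm ER=\mathrm EJ(Y+G\mid\omega)\preceq\kappa I.$$
Also $G-\nabla V_\omega(Y+G)=\mathrm E[Y\mid Y+G,\omega]-Y$ has expected norm at most $2\mathrm E\|Y\|$.

Take $k=\lceil16\log m\rceil$ independent copies $(\omega_j,Y_j,G_j,R_j)$, write $\mathbf G=(G_1,\dots,G_k)$, and set
$$\Psi(g_1,\dots,g_k)=k^{-1/2}\sum_j\nabla V_{\omega_j}(Y_j+g_j).$$
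Then
$$\mathrm E\Big\|k^{-1/2}\sum_jG_j-\Psi(\mathbf G)\Big\|\le2\sqrt k\,\mathrm E\|Y\|. \tag{4}$$
Let $\mathbf G'$ be an independent copy of $\mathbf G$. Conditionally on the $(\omega_j,Y_j)$, the Maurey–Pisier inequality [23] states that
$$\mathrm E\|\Psi(\mathbf G)-\Psi(\mathbf G')\|\le\tfrac\pi2\,\mathrm E\|D\Psi(\mathbf G)\mathbf G'\|.$$
(It follows by differentiating along $\mathbf G\sin t+\mathbf G'\cos t$ for $0\le t\le\pi/2$.) Given the $R_j$, the vector $D\Psi(\mathbf G)\mathbf G'$ is Gaussian with covariance $k^{-1}\sum R_j^2\preceq\bar R:=k^{-1}\sum R_j$. Applying (4) to both $\mathbf G$ and $\mathbf G'$, we get
$$\sqrt2\,\ell(I)\le4\sqrt k\,\mathrm E\|Y\|+\tfrac\pi2\,\mathrm E\ell(\bar R). \tag{5}$$

Let $P=\mathbf 1(\bar R\ge1/4)$, so that $\bar R\preceq I/4+P$. Lemma A.2 gives $\mathrm EP\preceq e^{-k/4}I\preceq m^{-4}I$. By Lemma A.3, the last term of (5) is at most
$$\tfrac\pi2\big(\tfrac12+\tfrac4{25}\big)\ell(I)<1.04\,\ell(I).$$
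Hence $\ell(I)\le C\sqrt k\,\mathrm E\|X\|$. Since $k\le C\log(1+N)$, the theorem follows. ∎

### A.3 From Arbitrary Noise to Gaussian Noise

A private noise may be discrete, so we first smooth it. We use the Bernoulli part decomposition [19]. Suppose $\mathrm{TV}(X,X+v)\le\tau$. The laws of $X$ and $X-v$ both dominate some measure $\rho$ of mass $1-\tau$. The law of $X$ therefore dominates the average of $\rho$ and its translate by $v$. This gives
$$X\overset d=W+\eta bv, \tag{6}$$
where $\eta$ is Bernoulli$(1-\tau)$, and $b$ is Bernoulli$(1/2)$ and independent of $(W,\eta)$.

Convolution is known to produce finite Fisher information from densities of bounded variation [5] and from log-concave laws [8]. The next lemma needs no density.

**Lemma A.5.** *Let $X$ be a vector in a finite-dimensional normed space, with $0<\mathrm E\|X\|<\infty$. There is an $X'$ with finite Fisher information and $\mathrm E\|X'\|\le2\mathrm E\|X\|$ such that $v^\top J(X')v\le C$ whenever $\mathrm{TV}(X,X+v)\le3/4$.*

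*Proof.* Put $X'=\sum_{k\ge1}k^{-2}X_k+\sigma G$, where the $X_k$ are independent copies of $X$ and $\sigma>0$ is small enough for the norm bound. Then $X'$ has a smooth positive density $p$ and finite Fisher information.

Fix $v$ and apply (6), with $\tau=3/4$, to each $X_k$. Given $G$ and all the $(W_k,\eta_k)$, the vector $X'$ is a translate of $\xi v$, where
$$\xi=\sum_kk^{-2}\eta_kb_k\in[0,2].$$
The conditional characteristic function of $\xi$ satisfies $|\chi(t)|=\prod_{k:\eta_k=1}|\cos(t/2k^2)|$. At least $\sqrt{|t|}/2-1$ integers $k$ lie in $[\sqrt{|t|}/2,\sqrt{|t|}]$, and for these the cosine has modulus below $0.9$. Thus
$$\mathrm E|\chi(t)|\le\exp\big(-(\sqrt{|t|}/2-1)/40\big).$$
By Fourier inversion, $\xi$ almost surely has a $C^2$ conditional density $q$, and $M=\|q''\|_\infty$ satisfies $\mathrm EM\le C$.

Since $q\ge0$, Taylor's formula gives $(q')^2\le2Mq$. So $\sqrt q$ is $\sqrt{M/2}$-Lipschitz and supported in $[0,2]$, whence
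$$\int\big(\sqrt{q(x-h)}-\sqrt{q(x)}\big)^2dx\le h^2\int\big((\sqrt q)'\big)^2\le Mh^2.$$
Squared Hellinger distance is jointly convex, so $\int(\sqrt{p(x-hv)}-\sqrt{p(x)})^2dx\le Ch^2$. Divide by $h^2$ and apply Fatou's lemma as $h\to0$. ∎

**Lemma A.6.** *If $N(\mathbb B)<\infty$, then $\Gamma(K)$ is the supremum of $\Gamma(K_0)$ over finite $K_0\subset K$.*

*Proof.* Let $M<\infty$ exceed the supremum, and let $(v_i)$ be dense in $K$. Choose Gaussians $Z_j$ with $\mathrm E\|Z_j\|\le M$ and $\|v_i\|_{Z_j}\le1$ for $i\le j$.

Let $g_i$ be independent standard normals. If $e_1,\dots,e_d$ are orthonormal for $\|\cdot\|_{Z_j}$, then $\sum g_ie_i$ has the law of a conditional expectation of $Z_j$. Hence
$$\mathrm E\Big\|\sum_{i\le d}g_ie_i\Big\|\le M. \tag{7}$$
In particular, $\|x\|\le2M\|x\|_{Z_j}$.

Pass to a subsequence along which all the inner products $\langle v_a,v_b\rangle_{Z_j}$ converge. The limit is an inner product on the span of the $v_i$; it is definite by the last bound. Let $(e_i)$ be the orthonormal basis obtained by Gram–Schmidt. By continuity, it satisfies (7) for every $d$.

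Since $N(\mathbb B)<\infty$, the space contains no copy of $c_0$. In such a space, a series of independent symmetric vectors with $L^1$-bounded partial sums converges almost surely (Hoffmann-Jørgensen and Kwapień; see [16, §9.3]). So $Z=\sum g_ie_i$ exists, and $\mathrm E\|Z\|\le M$ by Fatou's lemma.

Each $v_i$ is a combination of the $e_k$ with coefficient vector of Euclidean norm at most 1. Cauchy–Schwarz gives $\|v_i\|_Z\le1$. Lower semicontinuity of $\|\cdot\|_Z$ extends this to $K$. ∎

*Proof of Theorem 3.4.* First suppose $\mathrm E\|X\|<\infty$. By Lemma A.6 we may assume that $K$ is finite, with span $F\ne\{0\}$.

We move the noise into $F$. For $x\notin F$, let $\pi(x)$ be the barycenter of the convex body
$$\{y\in F:\|x-y\|\le2\operatorname{dist}(x,F)\},$$
and let $\pi(x)=x$ on $F$. This map is Borel, $\|\pi(x)\|\le3\|x\|$, and $\pi(x+v)=\pi(x)+v$ for $v\in F$. So $\pi(X)$ satisfies the same total variation bounds as $X$. At the cost of a factor 3, we may assume $X\in F$. Note that $N(F)\le N(\mathbb B)$.

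Suppose $\tau\le3/4$, and let $j=\lfloor3/(4\tau)\rfloor\ge3/(8\tau)$. The triangle inequality gives $\mathrm{TV}(X,X+jv)\le3/4$ for $v\in K$. Lemma A.5 then yields $X'$ with $v^\top J(X')v\le C\tau^2$ on $K$. This quadratic form is the squared Cameron–Martin norm of $J(X')^{-1/2}G$. By Theorem 3.2,
$$\Gamma(K)\le C\tau\sqrt{\log(1+N(\mathbb B))}\ \mathrm E\|X\|.$$

Suppose $\tau>3/4$, and let $S$ be the sum of $r=\lceil1/(1-\tau)\rceil$ independent copies of $X$. In the decompositions (6), some $\eta_i$ equals 1 with probability at least $1-e^{-1}$. On that event, condition on everything except the first corresponding $b_i$. Since $\mathrm{TV}(bv,bv+v)\le1/2$, we obtain
$$\mathrm{TV}(S,S+v)\le1-\tfrac12(1-e^{-1})<\tfrac34.$$
Apply the previous case to $S$, using $\mathrm E\|S\|\le r\,\mathrm E\|X\|$.

Finally, if $\mathrm E\|X\|=\infty$, replace $X$ by $X\mathbf 1_{\{\|X\|\le t\}}$. This raises $\tau$ by at most $2P(\|X\|>t)$, leaving it below 1 for large $t$. Hence $\Gamma(K)<\infty$. ∎

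### A.4 A Pure DP Noise That Beats Every Gaussian

Let $U$ be the matrix in Theorem 3.3. Put $|x|_U=\|U^\top x\|_1$, let $O$ be the unit ball of this norm, and let $Q=[-1,1]^d$. Then $O$ is the convex hull of the $\pm u_i$, so $O\subset d^{-1/2}Q$. The following net is built by Maurey's empirical method and a sparse correction.

**Lemma A.7.** *For each integer $1\le k\le d$, put $\rho_k=\sqrt2\,k^{-3/4}d^{-1/4}$. There is a set $\Lambda_k\subset O+\rho_kQ$ with $|\Lambda_k|\le(3ed/k)^{2k}$ and $O\subset\Lambda_k+\rho_kQ$.*

*Proof.* Any $x\in O$ is the mean of a random vector with values in $\{\pm u_i\}$. Let $y$ be the average of $k$ independent copies. Each centered coordinate of a copy is bounded by $2/\sqrt d$ and has variance at most $1/d$. Therefore
$$\mathrm E\|x-y\|_4^4\le\frac{4k+3k(k-1)}{k^4d}\le k\rho_k^4.$$
Fix a $y$ that meets this bound. Round each coordinate of $(x-y)/\rho_k$ toward zero, obtaining $z\in\mathbb Z^d$. Then $\|x-y-\rho_kz\|_\infty\le\rho_k$ and $\|z\|_1\le\|x-y\|_4^4/\rho_k^4\le k$.

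Both $z$ and $kU^\top y$ are integer vectors of $\ell_1$ norm at most $k$. There are at most $\binom{2d+k}k\le(3ed/k)^k$ such vectors. Let $\Lambda_k$ consist of the points $y+\rho_kz$ that arise. ∎

*Proof of Theorem 3.3.* **The Gaussian bound.** Suppose $Z\sim\mathcal N(0,\Sigma)$ has $\|u_i\|_Z\le1$ for all $i$. Then $\Sigma$ is invertible and $\operatorname{tr}\Sigma^{-1}=\sum u_i^\top\Sigma^{-1}u_i\le d$. So at least $d/2$ coordinates $j$ have $(\Sigma^{-1})_{jj}\le2$. Each of these has conditional variance at least $1/2$ given all the other coordinates. These coordinates, together with the constant 0, are thus $2^{-1/2}$-separated in $L^2$. Sudakov's inequality [16, §3.3] gives $\mathrm E\|Z\|_\infty\ge c\sqrt{\log(1+d)}$.

**The noise.** We refine a Laplace release by a sequence of exponential mechanisms [20]. Other multiscale mechanisms appear in [4, 14]. Let $L=\lceil\frac12\log_2d\rceil$ and $t_j=4d\,2^{-j}$. Set $r_0=0$ and, for $0\le j<L$,
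$$k_j=\lceil d\,2^{-6j/5}\rceil,\qquad r_{j+1}=r_j+t_j\rho_{k_j},\qquad\epsilon_j=\frac{\log|\Lambda_{k_j}|+k_j}{t_{j+1}}.$$
In this range $d^{2/5}\le k_j\le2d\,2^{-6j/5}$. Direct substitution gives
$$t_j\rho_{k_j}\le4\sqrt2\,2^{-j/10},\qquad\epsilon_j\le C(1+j)2^{-j/5}.$$
Hence $r_L\le C$ and $\sum\epsilon_j\le C$.

Given $x\in\mathbb R^d$, let $y_0=x+U\zeta$, where $\zeta$ has independent standard Laplace coordinates. Given $y_j$, draw $\lambda\in t_j\Lambda_{k_j}$ with probability proportional to $e^{-\epsilon_jq_j(\lambda)}$, where
$$q_j(\lambda)=\min_{z\in r_{j+1}Q}|x-y_j-\lambda-z|_U.$$
Set $y_{j+1}=y_j+\lambda$. Each step depends on $x$ only through $x-y_j$. So $X=y_L-x$ has a law that does not depend on $x$.

**Privacy.** For fixed $y_j$, the score $q_j$ is 1-Lipschitz in $x$ for $|\cdot|_U$. Replacing $x$ by $x+v$ therefore changes the joint density of $y_0$ and the selected net points by a factor of at most
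$$\exp\Big(\big(1+2\textstyle\sum_j\epsilon_j\big)|v|_U\Big)\le e^{C|v|_U}.$$

**Accuracy.** Let $A_j$ be the event $x-y_j\in t_jO+r_jQ$. We have
$$P(A_0^c)=P(\|\zeta\|_1>4d)\le2^de^{-2d}\le e^{-d}.$$
On $A_j$, Lemma A.7 supplies a $\lambda$ with score zero. The conditional probability of selecting a score above $t_{j+1}$ is then at most $|\Lambda_{k_j}|e^{-\epsilon_jt_{j+1}}=e^{-k_j}$. It follows that $P(A_L^c)\le(L+1)\exp(-d^{2/5})$.

On $A_L$ we have $\|X\|_\infty\le t_L/\sqrt d+r_L\le C$. In all cases,
$$\|X\|_\infty\le\|\zeta\|_2+\sum_{j<L}t_j(d^{-1/2}+\rho_{k_j}),$$
and the right side has $L^2$ norm at most $C\sqrt d$. By Cauchy–Schwarz,
$$\mathrm E\|X\|_\infty\le C+C\sqrt{d\,P(A_L^c)}\le C.$$
Since $|v|_U\le2$ on $T_d-T_d$, multiplying $X$ by $C/\epsilon$ gives the required noise. ∎

### A.5 The Main Theorem and Its Consequences

*Proof of Theorem 3.1.* For the upper bound, assume $N(\mathbb B)<\infty$. If $X$ protects $\theta$, then (1) and Theorem 3.4 give
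$$\Gamma(K_\theta)\le C(\epsilon+\delta)\sqrt{\log(1+N(\mathbb B))}\ \mathrm E\|X\|.$$
Divide by $\Delta_*$ and use Lemma 2.1.

For the lower bound, let $d\le N(\mathbb B)$ be a power of two. Definition 2.1 gives an embedding $\iota:\ell_\infty^d\to\mathbb B$ of norm at most 2. Extending the coordinate functionals by Hahn–Banach gives a left inverse of norm at most 1. Pushing Gaussians forward by this left inverse shows that $\Gamma(\iota T_d)\ge\Gamma(T_d)$.

Let $\theta$ be the mean of $n$ records from $\iota T_d$. Then $nK_\theta=\iota(T_d-T_d)\supset\iota T_d$, so Theorem 3.3 gives
$$\mathrm{Gau}(\theta)\ge\frac{c\sqrt{\log(1+d)}}{n\Delta_*}.$$
By (1), pure DP with parameter $\max(\epsilon,\delta)$ implies $(\epsilon,\delta)$-DP. Theorem 3.3 therefore also gives $\mathrm{Opt}(\theta)\le C/(n(\epsilon+\delta))$. Moreover $\mathrm{Opt}(\theta)>0$, because $\mathrm E\|X\|\to0$ forces $\mathrm{TV}(X,X+v)\to1$ for $v\ne0$. Apply Lemma 2.1 and take the supremum over $d$. ∎

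*Proof of Corollary 3.1.* Part 1 follows from (1), Theorem 3.4 and Lemma 2.1.

In part 2 we have $N(\mathbb B)=\infty$. Choose powers of two $d_j$ with $2^{-j}\sqrt{\log d_j}\to\infty$, and embeddings $\iota_j$ as above. The set $T=\bigcup_j2^{-j}\iota_jT_{d_j}$ is compact, and
$$\Gamma(T-T)\ge\sup_jc\,2^{-j}\sqrt{\log d_j}=\infty.$$
By Lemma 2.1, no Gaussian noise protects the mean.

Let $X_j$ be independent noises from Theorem 3.3 with parameter $\epsilon/2$, and put $X=\sum_j2^{-j}\iota_jX_j$. Then $\mathrm E\|X\|\le C/\epsilon$. A shift by an element of $\pm T$ can be absorbed into a single summand, so it changes probabilities by a factor of at most $e^{\epsilon/2}$. Every element of $T-T$ is a sum of two such shifts. Thus $X/n$ protects the mean at level $(\epsilon,0)$. ∎

*Proof of Theorem 4.1.* The upper bound is Lemma 2.1. For the lower bound, we turn a mechanism into a noise by averaging over datasets, following [3, 11].

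Fix $T_0=\{t_0,\dots,t_r\}\subset T$ and a private mechanism $M$. Randomly permuting the input preserves privacy and does not increase the worst-case error. So we may assume that, on $T_0^n$, the law of $M$ depends only on the histogram $h=(h_0,\dots,h_r)$.

Let $w=\lfloor n/(r+1)\rfloor$, with $n$ large. Draw $h_1,\dots,h_r$ independently and uniformly from $\{1,\dots,w\}$, and set $h_0=n-\sum_{i\ge1}h_i\ge1$. Define
$$X=nM(h)-\sum_ih_it_i.$$
Then $\mathrm E\|X\|$ is at most $n$ times the worst-case error of $M$.

Let $h'$ be obtained from $h$ by changing one record from $t_a$ to $t_b$. Then
$$X+t_a-t_b=nM(h)-\sum_ih_i't_i.$$
By (1), replacing $M(h)$ with $M(h')$ on the right changes the law by at most $\tau(\epsilon,\delta)$ in total variation. The laws of $h$ and $h'$ differ by at most $2/w$. Hence
$$\mathrm{TV}(X,X+v)\le\tau(\epsilon,\delta)+2/w\qquad\text{for all }v\in T_0-T_0.$$
Apply Theorem 3.4, take the infimum over $M$, and let $n\to\infty$. This gives
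$$\Gamma(T_0-T_0)\le C(\epsilon+\delta)\sqrt{\log(1+N(\mathbb B))}\ \liminf_nn\mathcal R_n.$$
Taking the supremum over $T_0$ and using Lemma A.6 completes the proof. ∎
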